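\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[On generic embeddings in complex space]
{On generic embeddings of spheres and other closed manifolds in complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\begin{abstract}
We determine all pairs $(n,q)$ for which $S^n$ embeds in $\cc^q$ as a
generic CR submanifold. This happens exactly when $n=2j-1$ and $j$ is
divisible by the $2$-primary part of the Atiyah--Todd number $M_{q-j+1}$.
We also decide when an embedding of a closed orientable manifold is isotopic
to a generic one, in every codimension, if the manifold is stably
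parallelizable or of even dimension. These results settle two problems of
Kasuya and Takase. The proofs combine Gromov's theorem on directed embeddings
with the homotopy theory of complex Stiefel manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A real submanifold $M$ of $\cc^q$ is called {\it generic}, or {\it CR
regular}, if $T_xM+iT_xM=\cc^q$ for every $x\in M$. Throughout the paper, $M$
is a closed, connected and oriented smooth manifold of dimension $n$, and
$n/2<q\leq n$. We put
$$
m=n-q,\qquad d=2q-n.
$$
A generic embedding of $M$ in $\cc^q$ has real codimension $d$ and induces a
CR structure of CR dimension $m$. The study of the topological restrictions on
such embeddings goes back to R.O.~Wells~\cite{wells} and
H.F.~Lai~\cite{lai}. If $d=1$, every embedding is generic. If $m=0$, generic
means totally real, and it is known from Gromov~\cite{gromov},
Ahern--Rudin~\cite{ahern} and Stout--Zame~\cite{stout} that the only spheres
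which occur are $S^1$ and $S^3$.

Less is known between these two extremes. H.~Jacobowitz and
P.~Landweber~\cite{jl} characterized the existence of generic {\it
immersions} by a splitting of the complexified tangent bundle $T^cM$.
Extending a result of A.M.~Elgindi~\cite{elgindi}, N.~Kasuya and
M.~Takase~\cite[Section~5]{kt} showed that $S^n$ has no generic embedding in
$\cc^q$ if $n$ is even, if $4q\geq 3n+2$ and $n\neq 1,3,7$, or if $d=3$ and
$n\equiv 1 \pmod 4$. They asked what happens for the other pairs $(n,q)$.
Kasuya~\cite{kasuya} then settled the case $d=3$ by constructing a generic
$S^{4k-1}$ in $\cc^{2k+1}$. The odd codimensions from five up to about $n/2$
remained.

Let $v(s)$ be the exponent of $2$ in the integer $s$, and set
$$
a(1)=0,\qquad a(r)=\max_{1\leq s\leq r-1}\bigl(s+v(s)\bigr)\quad (r\geq 2).
$$
Then $2^{a(r)}$ is the $2$-primary part of the number $M_r$ of Atiyah and
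Todd~\cite{at}. We shall prove the following.

\begin{thm}\label{thm:1}
The sphere $S^n$ admits a generic embedding in $\cc^q$ if and only if
$n=2j-1$ is odd and
\begin{equation}\label{eq:J}
2^{a(r)}\ \text{divides}\ j,\qquad\text{where } r=q-j+1.
\end{equation}
\end{thm}

Here $d=2r-1$. Thus $S^{2j-1}$ embeds generically in codimension $3$ if and
only if $2\mid j$, in codimension $5$ or $7$ if and only if $8\mid j$, in
codimension $9$ or $11$ if and only if $64\mid j$, and so on. For example,
$S^7$ has no generic embedding in $\cc^6$, while $S^{15}$ has one in
$\cc^{10}$ and in $\cc^{11}$. The examples of Ahern--Rudin and Kasuya are
graphs over the unit sphere of $\cc^j$. A generic graph of this kind in
$\cc^q$ yields a cross-section of $U(j)/U(j-r)\to S^{2j-1}$
(see~\cite[Section~2]{kasuya}), and so it forces $M_r\mid j$ by~\cite{at}.
Since $M_3=M_4=24$, the two embeddings of $S^{15}$ cannot be such graphs.

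The criterion depends neither on the smooth structure of the sphere nor on
the way it is knotted. More generally, for $n=2j-1$ and a field $F$, let
$\hat\chi_F(M)=\sum_{i<j}\dim H_i(M;F) \bmod 2$ be the semi-characteristic
of $M$.

\begin{thm}\label{thm:2}
Let $M$ be stably parallelizable, and let $f\colon M\to\cc^q$ be a smooth
embedding. If $n$ is even, $f$ is isotopic to a generic embedding if and only
if $\chi(M)=0$. If $n=2j-1$, then $f$ is isotopic to a generic embedding if
and only if $\hat\chi_{\zz_2}(M)=0$ or \eqref{eq:J} holds.
\end{thm}

For arbitrary $M$ we have the following result.

\begin{thm}\label{thm:3}
Let $f\colon M\to\cc^q$ be a smooth embedding. If $f$ is isotopic to a
generic embedding, then $T^cM$ has $q$ everywhere linearly independent
sections. Assume conversely that $T^cM$ has such sections.
\begin{enumerate}
\item[(a)] If $n$ is even, $f$ is isotopic to a generic embedding if and only
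if $\chi(M)=0$.
\item[(b)] If $n=2j-1$ and \eqref{eq:J} holds, $f$ is isotopic to a generic
embedding.
\item[(c)] If $n\equiv1\pmod4$ and $q$ is even, $f$ is isotopic to a generic
embedding if and only if $\hat\chi_{\rr}(M)=0$.
\end{enumerate}
\end{thm}

For $q=n$, the existence statement in (a) is due to M.~Audin~\cite{audin},
who also treated $n\equiv 1\pmod 4$; see also
F.~Forstneri\v{c}~\cite{forstneric}. The case $d=2$ was studied by
M.~Slapar~\cite{slapar} and R.~Torres~\cite{torres}. The necessity of
$\chi(M)=0$ is known, as is the necessity in (c) for $q=n-1$; see~\cite{kt}.
When $n$ is odd and none of the above applies, we reduce the question to one
obstruction in $\zz_2$ (Proposition~\ref{prop:obs}), which we do not evaluate
in general. It does vanish in the following situation.

\begin{cor}\label{cor:1}
If $M$ admits a totally real embedding in $\cc^n$, then every smooth
embedding of $M$ in $\cc^q$, $n/2<q\leq n$, is isotopic to a generic one.
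\end{cor}

Kasuya and Takase~\cite[Section~3]{kt} asked whether, for
$n\not\equiv 3\pmod 4$, a manifold with a totally real embedding in $\cc^n$
and a smooth embedding in $\rr^{2n-2}$ has a generic embedding in
$\cc^{n-1}$. By Corollary~\ref{cor:1} the answer is yes, with no restriction
on $n$. Since genericity is an open condition, all the generic embeddings
obtained here can be taken real analytic.

In section two we derive the obstruction from Gromov's theorem on directed
embeddings. Theorem~\ref{thm:3} and Corollary~\ref{cor:1} are proved in
section three. The last section contains the proofs of Theorems~\ref{thm:1}
and~\ref{thm:2}. They rely on M.~Kervaire's formula for the curvatura
integra~\cite{kervaire}, and on a $2$-primary form of the theorems of
Atiyah--Todd~\cite{at} and Adams--Walker~\cite{aw}. For spheres, the latter
is closely related to I.~Dibag's work~\cite{dibag} on almost complex
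subbundles of $TS^n$.

\section{The obstruction to a generic embedding}

In this section we restate the problem in terms of the normal bundle, and we
collect the facts about Stiefel manifolds that will be needed.

A trivial bundle is denoted by its fiber. A {\it monomorphism} is a
fiberwise injective bundle map, and homotopies of monomorphisms are always
through monomorphisms. We write $V_{N,k}$ and $W_{N,k}$ for the spaces of
injective linear maps $\rr^k\to\rr^N$ and $\cc^k\to\cc^N$, respectively. Thus
$W_{N,k}\simeq U(N)/U(N-k)$, and this space is $2(N-k)$-connected.

\begin{thm}[Gromov {\cite[2.4.5]{gromov}}; see also
{\cite[\S19.4]{em}}]\label{thm:g}
An embedding $f\colon M\to\cc^q$ is isotopic to a generic embedding if and
only if its Gauss map $x\mapsto f_*T_xM$ is homotopic to a map into the set
of generic $n$-planes.
\end{thm}

This is the theorem on directed embeddings for the set of generic, or
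co-real, planes. Its ampleness hypothesis is checked as follows. Let $S$ be
an $(n-1)$-plane contained in a generic $n$-plane. Then $S+iS$ is either
$\cc^q$ or a complex hyperplane. The vectors $w$ for which $S+\rr w$ is not a
generic $n$-plane form the subspace $S$ in the first case, and $S+iS$ in the
second. Both have real codimension at least two.

Fix an embedding $f$. Let $\nu$ be its normal bundle,
$\iota\colon\nu\to\cc^q$ the inclusion, and $\nu^c=\nu\otimes\cc$. A plane is
generic if and only if its orthogonal complement is totally real. Moreover, a
real monomorphism $\nu\to\cc^q$ has totally real image if and only if its
complex linear extension to $\nu^c$ is injective. Hence Theorem~\ref{thm:g}
says that $f$ is isotopic to a generic embedding if and only if
$\iota$ is homotopic to $\Phi|_\nu$ for some complex monomorphism
$\Phi\colon\nu^c\to\cc^q$.

\begin{lemma}\label{lemma:exist}
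A complex monomorphism $\nu^c\to\cc^q$ exists if and only if $T^cM$ has $q$
everywhere linearly independent sections.
\end{lemma}
\begin{proof}
Stably isomorphic complex bundles over $M$ of the same rank are isomorphic if
that rank is at least $n/2$. We have $T^cM\oplus\nu^c=\cc^{2q}$. If
$\cc^q\cong\nu^c\oplus H$, then $T^cM$ is stably isomorphic, hence
isomorphic, to $\cc^q\oplus H$. If $T^cM\cong\cc^q\oplus B$, then
$\nu^c\oplus B$ is stably trivial of rank $q$, hence trivial.
\end{proof}

\begin{lemma}\label{lemma:split}
Let $E$ be a complex bundle over $M$. Every complex monomorphism
$\Psi\colon E\oplus\cc^k\to\cc^q\oplus\cc^k$ is homotopic to one of the form
$\Psi'\oplus\id$.
\end{lemma}
\begin{proof}
The restriction of $\Psi$ to $\cc^k$ is a map $M\to W_{q+k,k}$. It is
null-homotopic because $n<2q$. By the covering homotopy property, we may
assume that it is the standard inclusion. Then $\Psi$ is block triangular,
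and we deform its off-diagonal block to zero.
\end{proof}

Assume now that $d\geq2$. Real monomorphisms $\nu\to\cc^q$ are sections of a
bundle with fiber $V_{n+d,d}$. This fiber is $(n-1)$-connected. Its group
$\pi_n$ is $\zz$ for even $n$ and $\zz_2$ for odd $n$, and it is generated by
$V_{n+1,1}\simeq S^n$. Since $\nu$ and $M$ are oriented, two sections have a
primary difference in $H^n(M;\pi_n(V_{n+d,d}))=\pi_n(V_{n+d,d})$, which
vanishes exactly when they are homotopic. The difference is unchanged if we
add the identity of a trivial bundle to both sections. Let $\delta(\Phi)$ be
the difference between $\iota$ and $\Phi|_\nu$. We have obtained the
following.

\begin{prop}\label{prop:obs}
Let $d\geq2$. Then $f$ is isotopic to a generic embedding if and only if
$\delta(\Phi)=0$ for some complex monomorphism $\Phi\colon\nu^c\to\cc^q$.
\end{prop}

Let $\tau\in\pi_{n-1}(SO(n))$ be the class of $TS^n$. It has order at most
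two when $n$ is odd. For an oriented bundle $\xi$ of rank $n$ over $M$, we
write $\xi+k\tau$ for the bundle obtained by regluing $\xi$ along the
boundary of a disc by $k\tau$. Up to homotopy, $\Phi|_\nu$ arises from
$\iota$ by inserting the class $\delta(\Phi)$ over a disc. The cokernel of
the generator $V_{n+1,1}$ is $TS^n$, and the cokernel of $\iota$ is $TM$. The
cokernel of $\Phi|_\nu$ is $H\oplus i\Phi(\nu)$, where $H$ is the complex
cokernel of $\Phi$, of rank $m$. Therefore, with a suitable sign convention,
\begin{equation}\label{eq:coker}
H\oplus\nu\cong TM+\delta(\Phi)\,\tau .
\end{equation}

Next, let $n=2j-1$. Let $x\in H^n(SO(N);\zz_2)$ be the cohomology suspension
of $w_{n+1}$; it is primitive, and it is zero if $N\leq n$. For $p\leq n$, the
mod~$2$ cohomology of $SO(N)/SO(p)$ injects into that of $SO(N)$, and the
image contains $x$ (see~\cite{borel}). So we regard $x$ as a class on
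$V_{N,k}$ when $N-k\leq n$. In the same way, the suspension of $c_j$ gives a
class $e\in H^n(W_{N,k};\zz)$ when $N-k<j\leq N$. For maps $A\colon M\to
V_{N,k}$ and $g\colon M\to W_{N,k}$, let $x(A)$ and $e(g)$ be the values of
the pulled back classes on $[M]$. We shall use three standard properties.
\begin{enumerate}
\item[(i)] If $N-k=n$ and $k\geq2$, then $x$ generates
$H^n(V_{N,k};\zz_2)$. The primary difference of $A$ and $B$ is then
$x(A)+x(B)$.
\item[(ii)] We have $x(A\oplus B)=x(A)+x(B)$ whenever the left side is
defined. This follows from the primitivity of $x$ and the injectivity above.
\item[(iii)] If $A$ is the real map underlying $g$, or its restriction to a
fixed real subspace of $\cc^k$, then $x(A)\equiv e(g)\pmod 2$ whenever both
sides are defined. Indeed, $c_j$ reduces to $w_{2j}$.
\end{enumerate}

Condition \eqref{eq:J} enters through the next lemma, whose proof is given at
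the end of the paper.

\begin{lemma}\label{lemma:james}
Let $n=2j-1$, $2\leq r\leq j$ and $m=j-r$. The following are equivalent.
\begin{enumerate}
\item[(a)] $2^{a(r)}$ divides $j$.
\item[(b)] There is a map $\alpha\colon S^n\to W_{j,r}$ with $e(\alpha)$ odd.
\item[(c)] There are a closed stably parallelizable $n$-manifold $X$, an
integer $N\geq j$ and a map $g\colon X\to W_{N,N-m}$ with $e(g)$ odd.
\end{enumerate}
\end{lemma}

Observe that for $r=q-j+1$ we do have $m=n-q=j-r$. Also, the inclusion
$W_{j,r}\subset W_{N,N-m}$ preserves the class $e$.

\section{Proof of Theorem~\ref{thm:3}}

The first assertion follows from Lemma~\ref{lemma:exist} and the discussion
preceding it. From now on we assume that $T^cM$ has $q$ independent sections,
and we choose a complex monomorphism $\Phi\colon\nu^c\to\cc^q$. The case $d=1$
occurs only in (b), where there is nothing to prove. So let $d\geq 2$.

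\vspace{1.5ex}\noindent{\bf Case (a).}
The normal bundle of a closed oriented submanifold of euclidean space has zero
Euler class~\cite[Corollary~11.4]{ms}. Hence $H\oplus\nu$ has Euler number
zero. Since $TS^n$ has Euler number $2$, formula \eqref{eq:coker} gives
$\chi(M)\pm2\delta(\Phi)=0$ for every choice of $\Phi$. Now apply
Proposition~\ref{prop:obs}.

\vspace{1.5ex}\noindent{\bf Case (b).}
Take $\alpha$ as in Lemma~\ref{lemma:james}, and regard it as a map into
$W_{q,d}$. By (i) and (iii), its restriction to $\rr^d$ generates
$\pi_n(V_{2q,d})=\zz_2$. Inserting $\alpha$ into $\Phi$ over a disc therefore
changes $\delta(\Phi)$ by $1$. So we can arrange that $\delta(\Phi)=0$.

\vspace{1.5ex}\noindent{\bf Case (c).}
Here $m$ is odd. We use the following form of a theorem of
Atiyah~\cite{atiyahvf}: if $Y$ is a closed oriented manifold of dimension
$4k+1$ and $TY$ has an oriented subbundle of rank $p\equiv2\pmod4$, then
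$\hat\chi_\rr(Y)=0$. His argument for $p=2$ applies as it stands, and we recall
it. The number $\hat\chi_\rr(Y)$ is the dimension mod~$2$ of the kernel of a
real skew-adjoint elliptic operator $D$ on even forms, whose symbol commutes
with right Clifford multiplication. This dimension mod~$2$ depends only on the
symbol. Right multiplication $R$ by the volume element of the subbundle is
orthogonal, and $R^2=-1$. The skew-adjoint operator $(D+RDR^{-1})/2$ has the
same symbol as $D$ and commutes with $R$, so its kernel has even dimension.

We claim that $\delta(\Phi)=\hat\chi_\rr(M)$ for every $\Phi$. If
$\delta(\Phi)=0$, then $H$ is a subbundle of $TM$ of real rank $2m$ by
\eqref{eq:coker}, and hence $\hat\chi_\rr(M)=0$. Suppose that
$\delta(\Phi)=1$. Put $P=S^1\times S^{n-1}$ and $Y=M\,\#\,P$, and let
$c\colon Y\to M$ collapse the second summand. A framing of $P$ identifies $TY$
with $c^*(TM+\theta)$, where $\theta\in\pi_{n-1}(SO(n))$ does not depend on
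$M$. If $M$ is replaced by $S^n$, the framing extends over the remaining disc.
Thus $\tau+\theta=0$, that is, $\theta=\tau$. By \eqref{eq:coker} we get
$TY\cong c^*(H\oplus\nu)$, so that $\hat\chi_\rr(Y)=0$. Since $n\geq5$, we have
$\hat\chi_\rr(Y)=\hat\chi_\rr(M)+1$. This proves the claim, and with it
Theorem~\ref{thm:3}.

\vspace{1.5ex}\noindent{\bf Proof of Corollary~\ref{cor:1}.}
Let $F\colon M\to\cc^n$ be a totally real embedding, and let $f\colon
M\to\cc^q$ be any embedding. If $n$ is even, the necessary conditions of
Theorem~\ref{thm:3} applied to $F$ show that $T^cM$ is trivial and $\chi(M)=0$.
Part (a) then applies to $f$. So let $n$ be odd and $d\geq3$.

By Hirsch's theorem~\cite{hirsch}, there are at most two regular homotopy
classes of immersions of $M$ in $\rr^{2n}$, because
$H^n(M;\pi_n(V_{2n,n}))=\zz_2$. The parity of the number of double points is a
regular homotopy invariant, and it takes both values~\cite{whitney}. Hence any
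two embeddings are regularly homotopic. In particular, this holds for $F$ and
$(f,0)\colon M\to\cc^q\oplus\cc^m$. The normal bundle of $(f,0)$ is
$\tilde\nu=\nu\oplus\rr^m\oplus\rr^m$, with the inclusion
$$
\tilde\iota(a,s,t)=(\iota a,\,s+it).
$$
The normal bundle of $F$ is totally real. The regular homotopy therefore gives
a complex isomorphism $\Psi\colon\tilde\nu^c\to\cc^n$ whose restriction to
$\tilde\nu$ is homotopic to $\tilde\iota$. By Lemma~\ref{lemma:split}, we may
assume that $\Psi(a,s,t)=(\Psi'(a,t),s)$. Put $\Phi(a)=\Psi'(a,0)$. The real
monomorphisms
$$
(a,s,t)\mapsto\bigl(\Psi'(a,t\cos\theta),\ s+it\sin\theta\bigr),
\qquad 0\leq\theta\leq\pi/2,
$$
join $\Psi|_{\tilde\nu}$ to $(a,s,t)\mapsto(\Phi a,s+it)$. Thus
$\Phi|_\nu\oplus\id$ is homotopic to $\iota\oplus\id$, and $\delta(\Phi)=0$.
The corollary follows from Proposition~\ref{prop:obs}.

\section{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}

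Theorem~\ref{thm:1} is a special case of Theorem~\ref{thm:2}, since
$\chi(S^n)=2$ for even $n$ and $\hat\chi_{\zz_2}(S^n)=1$ for odd $n$. So let
$M$ be stably parallelizable. Then $T^cM$ is trivial, and the case of even $n$
is contained in Theorem~\ref{thm:3}(a). If $d=1$, then $f$ is generic and
\eqref{eq:J} holds. It remains to treat $n=2j-1$ and $d\geq3$.

The bundle $\nu$ need not be trivial. However, it becomes trivial in
$\rr^{2n}$ by the following known fact (compare~\cite{desapio}).

\begin{lemma}\label{lemma:normal}
The normal bundle $\xi$ of any embedding of $M$ in $\rr^{2n}$ is trivial.
\end{lemma}
\begin{proof}
The bundle $\xi\oplus\rr$ is stably trivial of rank greater than $n$, so it is
trivial. Hence $\xi\cong p^*TS^n$ for some map $p\colon M\to S^n$. If $\deg p$
is even, then $\xi$ is trivial, by Hopf's degree theorem and $2\tau=0$.
Suppose that $\deg p$ is odd. The Thom space of $TS^n$ is $S^n$ with a
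$2n$-cell attached by the Whitehead square $w$. The Pontryagin--Thom collapse,
followed by the map of Thom spaces induced by $p$, sends $S^{2n}$ to this
space with odd degree on the top cell. So an odd multiple of $w$ vanishes.
Since $n$ is odd, $2w=0$, and thus $w=0$. By Adams's theorem~\cite{adams}, $n$
is $3$ or $7$. Then $TS^n$ is trivial, and so is $\xi$.
\end{proof}

Put $\tilde\nu=\nu\oplus\rr^{2m}$. This is the normal bundle of $(f,0)$ in
$\cc^q\oplus\rr^{2m}=\rr^{2n}$, and we fix a trivialization
$\tilde\nu=\rr^n$. Then $G=\iota\oplus\id$ becomes a map $M\to V_{2n,n}$.

We recall Kervaire's theorem~\cite{kervaire}. Let $M^n$, with $n$ odd, be
embedded in $\rr^{n+k}$ with a normal framing $G\colon M\to V_{n+k,k}$. Then
$x(G)=\hat\chi_{\zz_2}(M)+\varepsilon$, where $\varepsilon=1$ if $Sq^{n+1}$ is
nonzero on the class of degree $k$ in the mapping cone of the Pontryagin--Thom
map $S^{n+k}\to S^k$, and $\varepsilon=0$ otherwise. In our case $k=n$, and
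$Sq^{n+1}$ vanishes in degree $n$. Hence
\begin{equation}\label{eq:kervaire}
x(G)=\hat\chi_{\zz_2}(M).
\end{equation}

A complex monomorphism $\Phi\colon\nu^c\to\cc^q$ gives two maps
\begin{align*}
G_\Phi&=\Phi|_\nu\oplus\id_{\rr^{2m}}\colon M\to V_{2n,n},\\
g_\Phi&=\Phi\oplus\id_{\cc^{2m}}\colon M\to W_{n+m,n}.
\end{align*}
We claim that
\begin{equation}\label{eq:main}
x(G_\Phi)\equiv e(g_\Phi)\pmod 2.
\end{equation}
To see this, let $a,b\in\nu$ and $s,t,u\in\rr^{2m}$. For
$0\leq\theta\leq\pi/2$, define
$$
A_\theta\colon\tilde\nu\oplus\tilde\nu\oplus\rr^{2m}\to
\cc^q\oplus\rr^{2m}\oplus\tilde\nu\oplus\rr^{2m}
$$
by sending $((a,s),(b,t),u)$ to
$$
\bigl(\Phi(a+ib\sin\theta),\ s,\ (b\cos\theta,\ t\cos\theta+u\sin\theta),\
u\cos\theta-t\sin\theta\bigr).
$$
If this vector is zero, then $s=t=u=0$ and $b\cos\theta=0$. The injectivity of
$\Phi$ on $\nu^c$ also gives $a=b\sin\theta=0$. So each $A_\theta$ is a
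monomorphism, and by the trivialization of $\tilde\nu$ it is a map
$M\to V_{3n+2m,\,2n+2m}$. We have $A_0=G_\Phi\oplus\id$, while $A_{\pi/2}$
takes the value
$$
\bigl(\Phi(a+ib),\ s,\ (0,u),\ -t\bigr).
$$
After a constant change of coordinates in the target, $A_{\pi/2}$ is thus the
direct sum of the real map underlying $g_\Phi$ and the inclusion
$h\colon\rr^{2m}\to\tilde\nu=\rr^n$. By (i), such a change does not affect
$x$. Moreover $x(h)=0$, because $h$ takes values in $V_{n,2m}$ and $x$ vanishes
on $SO(n)$. Now \eqref{eq:main} follows from (ii) and (iii).

Combining (i), \eqref{eq:kervaire} and \eqref{eq:main}, we obtain
\begin{equation}\label{eq:delta}
\delta(\Phi)=x(G)+x(G_\Phi)\equiv\hat\chi_{\zz_2}(M)+e(g_\Phi)\pmod 2.
\end{equation}
By Lemma~\ref{lemma:split}, every map $M\to W_{n+m,n}$ is homotopic to some
$g_\Phi$. If $\hat\chi_{\zz_2}(M)=0$, we take a constant map and get
$\delta(\Phi)=0$. If \eqref{eq:J} holds, Theorem~\ref{thm:3}(b) applies.
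Conversely, suppose that $\hat\chi_{\zz_2}(M)=1$ and that $f$ is isotopic to a
generic embedding. Then $\delta(\Phi)=0$ for some $\Phi$, and $e(g_\Phi)$ is
odd by \eqref{eq:delta}. Lemma~\ref{lemma:james} gives \eqref{eq:J}. This
proves Theorem~\ref{thm:2}.

\vspace{1.5ex}\noindent{\bf Proof of Lemma~\ref{lemma:james}.}
It is clear that (b) implies (c).

\vspace{1ex}\noindent{\it (c) implies (a).}
We adapt the integrality argument of Atiyah and Todd~\cite{at}. The space
$W_{N,N-m}$ is the homotopy fiber of $BU(m)\to BU(N)$. So $g$ gives a map of
pairs
$$
\kappa\colon(CX,X)\to(BU(N),BU(m)),
$$
where $CX$ is the cone over $X$. The cohomology of the second pair is the ideal
$I=(c_{m+1},\ldots,c_N)$ of $H^*(BU(N))$. The class $\kappa^*c_j$ takes the
value $\pm e(g)$ on the fundamental class of $(CX,X)$. Since $CX$ is
contractible, $\kappa^*$ annihilates every decomposable element of $I$.

Let $y_1,\ldots,y_N$ be the Chern roots of the universal bundle $E$, and let
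$\gamma_i=\gamma^i(E-N)\in K(BU(N))$. Then $\ch\gamma_i$ is the $i$-th
elementary symmetric function of the $e^{y_l}-1$. For $i>m$, the class
$\gamma_i$ vanishes on $BU(m)$, so it lifts to $K(BU(N),BU(m))$. Write
$[y^k]F$ for the coefficient of $y^k$ in a power series $F$. By Newton's
formulas, modulo decomposables,
$$
\ch\gamma_i\equiv\frac{(-1)^{i-1}}{i}\sum_l(e^{y_l}-1)^i,\qquad
\sum_ly_l^{\,j}\equiv(-1)^{j-1}j\,c_j .
$$
Hence the component of $\ch\gamma_i$ in degree $2j$ is congruent to
$\pm b_ic_j$, where
$$
b_i=\frac ji\,[y^j](e^y-1)^i=[y^{j-1}]\,(e^y-1)^{i-1}e^y .
$$
Substituting $\mu=e^y-1$ in the corresponding residue, we find
$$
b_i=[\mu^{j-i}]\,\lambda(\mu)^{-j},\qquad
\lambda(\mu)=\frac{\log(1+\mu)}{\mu}.
$$
The suspension of $X$ receives a stable map of degree one from a sphere,
because $X$ is stably parallelizable. So the Chern character of each element
of $K(CX,X)$ is integral on the fundamental class. Thus $b_i\,e(g)\in\zz$ for
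$m<i\leq j$. Since $e(g)$ is odd, the coefficients of $\lambda^{-j}$ in degrees
less than $r$ belong to $\zz_{(2)}$. The same is then true of its inverse
$\lambda^j$.

We show by induction on $s$ that $v(j)\geq s+v(s)$ for $1\leq s\leq r-1$; here
$v$ is extended to the rationals. Since $i>v(i+1)$ for $i\geq2$, we can write
$$
\lambda(2t)=\sum_{i\geq0}\frac{(-2t)^i}{i+1}=1-t\bigl(1+2\psi(t)\bigr),
\qquad\psi\in t\,\zz_{(2)}[[t]].
$$
Therefore
$$
\lambda(2t)^j=\sum_{k}\binom jk(-t)^k(1+2\psi)^k .
$$
The induction hypothesis gives $s\leq2^{v(j)}$. So for $1\leq k\leq s$ the
number $\binom{j-1}{k-1}$ is odd, and $\binom jk$ has valuation $v(j)-v(k)$.
Also $(1+2\psi)^k\equiv1\pmod{2^{v(k)+1}}$. It follows that the terms with
$k<s$ contribute a multiple of $2^{v(j)+1}$ to the coefficient of $t^s$. The
term $k=s$ contributes $\pm\binom js$. Hence this coefficient has valuation
exactly $v(j)-v(s)$. But it equals $2^s[\mu^s]\lambda^j$, so its valuation is
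at least $s$. This completes the induction and proves (a).

\vspace{1ex}\noindent{\it (a) implies (b).}
The class $e$ is pulled back from a generator under the projection
$W_{j,r}\to S^{2j-1}$. If $r=2$, then $j$ is even, and a quaternionic structure
on $\cc^j$ gives a cross-section of this projection. Let $r\geq3$. Then
$j\geq2^{a(r)}\geq2r-1$, since $a(3)=a(4)=3$ and $a(r)\geq r-1$.

Let $\eta$ be the hyperplane bundle over $Z=\cc P^{r-1}$. By the theorem of
Adams and Walker~\cite{aw}, the class of $\eta$ in $J(Z)$ has order $M_r$. So
the class of $j\eta$ has odd order. Its stable spherical fibration therefore
becomes trivial after fiberwise localization at $2$ (see~\cite{sullivan}), and
the Thom spectrum $Z^{-j\eta}$ is $2$-locally equivalent to $\Sigma^{-2j}Z_+$.
In particular, its bottom cell splits off $2$-locally. Now
$$
Q=\cc P^{j-1}/\cc P^{m-1}
$$
is the Thom space of $m\eta$ over $Z$, and $TZ\oplus\cc=r\eta$. By Atiyah
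duality~\cite{atiyahthom}, the Spanier--Whitehead dual of $Q$ is
$\Sigma^2Z^{-j\eta}$. Hence there is a stable map $S^n\to\Sigma Q$ of odd
degree on the top cell. The space $\Sigma Q$ is $2m$-connected, and
$n\leq4m+1$ because $j\geq2r-1$. By Freudenthal's theorem, this stable map
comes from an actual map. Finally, there is a standard map $\Sigma Q\to
W_{j,r}$ whose composition with the projection to $S^{2j-1}$ has degree $\pm1$
on the top cell (see~\cite{james}). The composite $S^n\to\Sigma Q\to W_{j,r}$
is the required map $\alpha$. \qed

\end{document}
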